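\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Dirichlet problem for Kolmogorov-Fokker-Planck equations]{A short solution of the Dirichlet problem for Kolmogorov-Fokker-Planck type equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Litsg{\aa}rd and Nystr\"om on existence and uniqueness of weak solutions to the Cauchy-Dirichlet problem for
\[
\cL:=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t
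\]
in bounded cylinders $U_X\times V_{Y,t}$, where $A$ is measurable, bounded and elliptic. The energy estimate shows that $\cL$ is injective with closed range. To see that the range is dense, we test the adjoint equation with a bounded function of its solution, multiplied by one explicit cut-off. No variational principle, trace theorem or Green formula for weak solutions is used. The proof needs neither symmetry of $A$ nor regularity of $\partial U_X$, and a small variation covers $\partial V_{Y,t}$ of class $C^1$.

\medskip
\noindent\emph{Mathematics Subject Classification.} 35K65, 35K70, 35H20, 35Q84.

\noindent\emph{Keywords and phrases:} Kolmogorov equation, kinetic Fokker-Planck equation, Dirichlet problem, weak solutions, rough coefficients, duality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy-Dirichlet problem for the operator
\[
\cL:=\nabla_X\cdot(A(X,Y,t)\nabla_X)+\cT,\qquad \cT:=X\cdot\nabla_Y-\partial_t,
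\]
where $(X,Y,t)\in\R^m\times\R^m\times\R$ and $m\geq1$. The real $m\times m$ matrix $A$ is measurable, and there is a constant $\kappa\geq 1$ such that
\begin{equation}\label{ellip}
A\xi\cdot\xi\geq\kappa^{-1}|\xi|^2,\qquad |A\xi|\leq\kappa|\xi|\qquad\text{for all }\xi\in\R^m.
\end{equation}
For symmetric $A$ this is the usual two-sided ellipticity condition. The case $A=I_m$ goes back to Kolmogorov \cite{K}, and interior regularity for measurable $A$ is treated in \cite{GIMV}.

Let $U_X\subset\R^m$ and $V_{Y,t}\subset\R^{m+1}$ be bounded domains, and write $N_{Y,t}$ for the outer unit normal of $V_{Y,t}$. The Kolmogorov boundary of $Q:=U_X\times V_{Y,t}$ is
\[
\partial_\cK Q:=(\partial U_X\times V_{Y,t})\cup\{(X,Y,t)\in\overline{U_X}\times\partial V_{Y,t}\mid (X,-1)\cdot N_{Y,t}>0\},
\]
and the problem to be solved is
\begin{equation}\label{dp}
\begin{cases}
\cL u=g^*&\text{in }Q,\\
u=g&\text{on }\partial_\cK Q.
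\end{cases}
\end{equation}
The spaces $W$, $W_0$ and $H^*=L^2_{Y,t}(V_{Y,t},H_X^{-1}(U_X))$, and the notion of weak solution, are those of Litsg{\aa}rd and Nystr\"om \cite{LN}. They are recalled in Section~\ref{prelim}. In particular, the boundary condition means that $u-g$ lies in $W_0$, the closure in $W$ of the smooth functions vanishing on $\partial_\cK Q$.

\begin{theorem}\label{main}
Let $A$ satisfy \eqref{ellip}, let $U_X$ be a bounded domain, and let $V_{Y,t}$ be a bounded domain with $C^{1,1}$ boundary. For every $g\in W$ and $g^*\in H^*$, problem \eqref{dp} has exactly one weak solution $u\in W$ in the sense of Definition~\ref{weak}. It satisfies
\begin{equation}\label{est}
\|u\|_W\leq c\bigl(\|g\|_W+\|g^*\|_{H^*}\bigr),
\end{equation}
where $c$ depends only on $\kappa$ and the diameter of $U_X$.
\end{theorem}

For symmetric $A$ and Lipschitz $U_X$, and with $c$ allowed to depend on $Q$, this is the main theorem of \cite{LN}, Theorem~1.1 there. The applications to unbounded domains in \cite{LN} are not discussed here. A small change in the proof gives the following extension.

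\begin{theorem}\label{C1}
Theorem~\ref{main} remains true if $\partial V_{Y,t}$ is only of class $C^1$.
\end{theorem}

The proof in \cite{LN} adapts the variational method of Armstrong and Mourrat, see \cite{AAMN}, which rests on the Brezis-Ekeland principle. One minimizes a convex functional and then shows that the minimum is zero, by analysing the convex dual of a perturbed problem and its boundary terms.

Later work on bounded domains goes through traces. Zhu \cite{Z} constructs solutions, together with their traces, by vanishing viscosity, and proves uniqueness by renormalization. For the stationary equation, Avelin and Hou \cite{AH} combine the Lions-Lax-Milgram theorem, the weak trace of Silvestre \cite{S}, and a renormalized Green formula obtained by the convolution-translation technique of Mischler, see \cite{M}. Valentini \cite{V} adds energy estimates. Niebel and Valentini \cite{NV} prove the natural trace inequality and Green's formula for bounded velocities on $C^{1,1/2}$ domains, using a kinetic Hardy inequality, and show that the exponent $1/2$ is sharp. In \cite{Z,AH,V} the boundary condition is imposed on a trace, so a further argument is needed to reach the conclusion $u-g\in W_0$.

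We show directly that $\cL:W_0\to H^*$ is an isomorphism. By the energy estimate, it suffices to prove that a function $h$ annihilating the range is zero. We test the equation for $h$ with $\psi_\eps h/\sqrt{1+h^2}$, where $\psi_\eps$ is an explicit cut-off which differs from $1$ only in a boundary layer $S_\eps$ of volume $O(\eps^2)$. Every error term either has a favourable sign or is bounded by a multiple of
\[
\eps^{-1}\int_{S_\eps}(|h|+|\nabla_Xh|),
\]
and this tends to zero by the Cauchy-Schwarz inequality. Thus boundary values of $h$ are never constructed, and no approximation of $h$ by functions smooth up to the boundary is needed.

Several ingredients are borrowed. Reducing strong solvability to uniqueness for the adjoint problem is a classical scheme, see \cite{F,LP}, and \cite{PS} for degenerate second order equations. Lemma~\ref{energy} is the standard energy estimate, which also appears in \cite{LN}. Lemma~\ref{chain} is an elementary case of DiPerna-Lions renormalization \cite{DL}, and the uniqueness proofs by renormalization in \cite{Z,AH} are the closest precedents for Lemma~\ref{unique}. Cut-offs in the normal velocity occur in \cite{LN}, and weights combining it with the distance to the boundary occur in \cite{G,NV}. Our contribution is the observation that the one-sided bound of Lemma~\ref{cutoff}, paired with a convex function of linear growth, replaces all of the boundary analysis.

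Section~\ref{prelim} contains the definitions and the cut-off. Theorem~\ref{main} is proved in Section~\ref{secmain} and Theorem~\ref{C1} in Section~\ref{secC1}.

\section{Preliminaries}\label{prelim}

Until Section~\ref{secC1}, the assumptions are those of Theorem~\ref{main}. Integrals without a stated measure are Lebesgue integrals in $(X,Y,t)$, and $s^+:=\max\{s,0\}$.

\subsection{Function spaces}
Let $H^1_{X,0}(U_X)$ be the closure of $C_0^\infty(U_X)$ in the Sobolev space $H^1_X(U_X)$, and let $H_X^{-1}(U_X)$ be its dual. Put
\[
H:=L^2_{Y,t}(V_{Y,t},H^1_{X,0}(U_X)),\qquad H^*:=L^2_{Y,t}(V_{Y,t},H^{-1}_X(U_X)).
\]
Each of these spaces is the dual of the other, and $\la\cdot,\cdot\ra$ denotes the pairing. The Poincar\'e inequality in $X$ gives
\begin{equation}\label{poincare}
\|\phi\|_H\leq c\|\nabla_X\phi\|_{L^2(Q)}\qquad\text{for }\phi\in H,
\end{equation}
with $c$ depending only on the diameter of $U_X$.

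Let $C^\infty(\overline Q)$ consist of the restrictions to $\overline Q$ of smooth functions on $\R^{2m+1}$. The Banach space $W$ is the closure of $C^\infty(\overline Q)$ in the norm
\[
\|u\|_W:=\|u\|_{L^2_{Y,t}(V_{Y,t},H^1_X(U_X))}+\|\cT u\|_{H^*}.
\]
Let $C^\infty_{\cK,0}(\overline Q)$ consist of the functions in $C^\infty(\overline Q)$ which vanish on $\partial_\cK Q$, and let $W_0$ be its closure in $W$. A function in $H^1_X(U_X)\cap C(\overline{U_X})$ which vanishes on $\partial U_X$ belongs to $H^1_{X,0}(U_X)$. Hence $C^\infty_{\cK,0}(\overline Q)\subset H$.

\subsection{Weak solutions}
The formula
\begin{equation}\label{defL}
\la\cL u,\phi\ra:=\la\cT u,\phi\ra-\int_QA\nabla_Xu\cdot\nabla_X\phi,\qquad u\in W,\ \phi\in H,
\end{equation}
defines a bounded operator $\cL:W\to H^*$, of norm at most $\kappa$.

\begin{definition}\label{weak}
Given $g\in W$ and $g^*\in H^*$, a weak solution of \eqref{dp} is a function $u\in W$ such that $u-g\in W_0$ and $\la\cL u,\phi\ra=\la g^*,\phi\ra$ for all $\phi\in H$.
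\end{definition}

\subsection{A cut-off function}
Consider the compact set
\[
\Sigma:=\{(X,Y,t)\in\overline{U_X}\times\partial V_{Y,t}\mid (X,-1)\cdot N_{Y,t}\geq0\}.
\]
We fix a defining function for $V_{Y,t}$, that is, a function $\rho=\rho(Y,t)\in C^{1,1}(\R^{m+1})$ such that
\begin{equation}\label{rho}
\rho>0\text{ in }V_{Y,t},\qquad \rho=0\ \text{ and }\ \nabla\rho=-|\nabla\rho|N_{Y,t}\ \text{ on }\partial V_{Y,t},
\end{equation}
and such that the layers $S_\eps:=\{(X,Y,t)\in Q\mid\rho(Y,t)<\eps^2\}$ satisfy
\begin{equation}\label{layer}
|S_\eps|\leq c\eps^2\qquad\text{for }0<\eps<1.
\end{equation}
To construct $\rho$, cover $\partial V_{Y,t}$ by finitely many charts in which $V_{Y,t}$ is the region above a graph, and let $\rho_i$ be the height above the graph in the $i$th chart. Put $\rho_0=1$ on $V_{Y,t}$, and glue the $\rho_i$ with a smooth partition of unity on $\overline{V_{Y,t}}$. Then \eqref{rho} is clear. A point of $V_{Y,t}$ where $\rho<\eps^2$ satisfies $0<\rho_i<\eps^2$ in some boundary chart, so \eqref{layer} follows from Fubini's theorem.

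Since $\cT\rho=(X,-1)\cdot\nabla\rho$, we see from \eqref{rho} that
\begin{equation}\label{sign}
\rho=0\quad\text{and}\quad\cT\rho\leq0\qquad\text{on }\Sigma.
\end{equation}
We also fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[1,\infty)$.

\begin{lemma}\label{cutoff}
For $0<\eps<1$, the function
\[
\psi_\eps:=\eta\Bigl(\frac{\rho}{\eps^2}+\frac{(\cT\rho)^+}{\eps}\Bigr)
\]
is locally Lipschitz on $\R^{2m+1}$, vanishes in a neighbourhood of $\Sigma$, and equals $1$ on $Q\setminus S_\eps$. Moreover, with $c$ independent of $\eps$,
\begin{equation}\label{onesided}
(\cT\psi_\eps)^++|\nabla_X\psi_\eps|\leq c\,\eps^{-1}\mathbf 1_{S_\eps}\qquad\text{a.e. in }Q.
\end{equation}
\end{lemma}

\begin{proof}
As $\rho\in C^{1,1}$, the function $(\cT\rho)^+$ is locally Lipschitz, and its first derivatives are bounded on $Q$. The argument of $\eta$ is continuous, is zero on $\Sigma$ by \eqref{sign}, and is at least $1$ on $Q\setminus S_\eps$. This gives the first three claims. Next, almost everywhere,
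\[
\cT\psi_\eps=\eta'(\cdots)\Bigl(\frac{\cT\rho}{\eps^2}+\frac{\cT\bigl((\cT\rho)^+\bigr)}{\eps}\Bigr),\qquad
\nabla_X\psi_\eps=\eta'(\cdots)\,\frac{\nabla_X\bigl((\cT\rho)^+\bigr)}{\eps}.
\]
At a point of $Q$ where $\eta'(\cdots)\neq0$, the argument of $\eta$ is less than $1$, so that $\rho<\eps^2$ and $\cT\rho<\eps$. Since $\eta'$ is non-negative and bounded, \eqref{onesided} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Our aim is to show that $\cL:W_0\to H^*$ is an isomorphism. We begin with the energy estimate.

\begin{lemma}\label{energy}
For all $v\in W_0$ we have $\|v\|_W\leq c\|\cL v\|_{H^*}$, where $c$ depends only on $\kappa$ and the diameter of $U_X$.
\end{lemma}

\begin{proof}
Both sides are continuous on $W$, so we may assume that $v\in C^\infty_{\cK,0}(\overline Q)$. By the divergence theorem in $(Y,t)$,
\[
\la\cT v,v\ra=\frac12\int_{U_X}\int_{\partial V_{Y,t}}v^2\,(X,-1)\cdot N_{Y,t}\,\mathrm d\sigma_{Y,t}\,\mathrm dX\leq0,
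\]
because $v=0$ wherever $(X,-1)\cdot N_{Y,t}>0$. Taking $u=\phi=v$ in \eqref{defL}, we get
\[
\kappa^{-1}\|\nabla_Xv\|_{L^2(Q)}^2\leq-\la\cL v,v\ra\leq\|\cL v\|_{H^*}\|v\|_H.
\]
By \eqref{poincare}, $\|v\|_H\leq c\|\cL v\|_{H^*}$. Finally, \eqref{defL} gives $\|\cT v\|_{H^*}\leq\|\cL v\|_{H^*}+\kappa\|v\|_H$.
\end{proof}

Thus $\cL(W_0)$ is closed in $H^*$. To show that it is dense, we consider $h\in H$ such that
\begin{equation}\label{annih}
\la\cL\phi,h\ra=0\qquad\text{for all }\phi\in W_0.
\end{equation}
We write $F:=A^{T}\nabla_Xh\in (L^2(Q))^m$, and note that $F\cdot\nabla_Xh\geq\kappa^{-1}|\nabla_Xh|^2$.

\begin{lemma}\label{chain}
Let $h\in H$ satisfy \eqref{annih}. Let $\Phi\in C^2(\R)$ have bounded first and second derivatives, with $\Phi(0)=\Phi'(0)=0$. If $\psi$ is locally Lipschitz on $\R^{2m+1}$ and vanishes in a neighbourhood of $\Sigma$, then
\begin{equation}\label{identity}
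\int_Q\psi\,\Phi''(h)\,F\cdot\nabla_Xh=\int_Q\bigl(\Phi(h)\,\cT\psi-\Phi'(h)\,F\cdot\nabla_X\psi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Extend $h$ and $F$ by zero to $D:=U_X\times\R^{m+1}$. Then $h$ belongs to the space $E:=L^2_{Y,t}(\R^{m+1},H^1_{X,0}(U_X))$. Every $\phi\in C_0^\infty(D\setminus\Sigma)$ restricts to an element of $C^\infty_{\cK,0}(\overline Q)$, so \eqref{annih} gives
\begin{equation}\label{adjoint}
\int_Dh\,\cT\phi=\int_DF\cdot\nabla_X\phi.
\end{equation}
By approximation, \eqref{adjoint} holds for all Lipschitz $\phi$ with compact support in $D\setminus\Sigma$.

Let a subscript $\delta$ denote convolution, in $(Y,t)$ only, with a smooth even mollifier supported in the ball of radius $\delta$. This operation commutes with $\nabla_X$, and also with $\cT$, whose coefficients do not depend on $(Y,t)$. Take $\delta$ so small that $\psi=0$ within distance $2\delta$ of $\Sigma$. For any $\zeta\in C_0^\infty(D)$ we may then use $\phi=(\psi\zeta)_\delta$ in \eqref{adjoint}, and we obtain
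\[
-\int_D(\cT h_\delta)\,\psi\zeta=\int_DF_\delta\cdot\nabla_X(\psi\zeta).
\]
Here $\cT h_\delta$ and $F_\delta$ are square integrable and vanish outside a bounded set. Hence both sides are continuous in $\zeta\in E$, and $C_0^\infty(D)$ is dense in $E$. We may therefore take $\zeta=\Phi'(h_\delta)$, which lies in $E$ by the chain rule in $H^1_{X,0}(U_X)$.

For a.e. $X$, the function $h_\delta(X,\cdot)$ is smooth and compactly supported, and $\Phi'(h_\delta)\cT h_\delta=\cT(\Phi(h_\delta))$. An integration by parts in $(Y,t)$ on the left now yields
\[
\int_D\Phi(h_\delta)\,\cT\psi=\int_D\bigl(\psi\,\Phi''(h_\delta)\,F_\delta\cdot\nabla_Xh_\delta+\Phi'(h_\delta)\,F_\delta\cdot\nabla_X\psi\bigr).
\]
As $\delta\to0$, the functions $h_\delta$, $\nabla_Xh_\delta$, $F_\delta$ converge to $h$, $\nabla_Xh$, $F$ in $L^2(D)$, and their supports stay in a fixed bounded set. Along a subsequence, $h_\delta\to h$ a.e. Since $\Phi$ and $\Phi'$ are Lipschitz, and $\Phi''$ is bounded and continuous, each term converges, and \eqref{identity} follows.
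\end{proof}

\begin{lemma}\label{unique}
If $h\in H$ satisfies \eqref{annih}, then $h=0$.
\end{lemma}

\begin{proof}
Apply \eqref{identity} with $\psi=\psi_\eps$ and $\Phi(s)=\sqrt{1+s^2}-1$, for which
\[
0\leq\Phi(s)\leq|s|,\qquad|\Phi'(s)|\leq1,\qquad0<\Phi''(s)\leq1.
\]
The integrand on the left of \eqref{identity} is non-negative, and $\Phi(h)\,\cT\psi_\eps\leq|h|\,(\cT\psi_\eps)^+$. Using Lemma~\ref{cutoff}, and then the Cauchy-Schwarz inequality and \eqref{layer}, we find
\[
\kappa^{-1}\int_{Q\setminus S_\eps}\Phi''(h)\,|\nabla_Xh|^2\leq\frac c\eps\int_{S_\eps}(|h|+|F|)\leq c\Bigl(\int_{S_\eps}(|h|+|F|)^2\Bigr)^{1/2}.
\]
As $\eps\downarrow0$, the sets $S_\eps$ decrease to the empty set, so the right hand side tends to zero. Hence $\int_Q\Phi''(h)|\nabla_Xh|^2=0$. Since $\Phi''>0$, we have $\nabla_Xh=0$ a.e., and $h=0$ by \eqref{poincare}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: existence, uniqueness and the estimate}
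By Lemma~\ref{energy}, the operator $\cL:W_0\to H^*$ is injective and has closed range. The dual of $H^*$ is $H$, so the range is dense by Lemma~\ref{unique} and the Hahn-Banach theorem. Hence $\cL:W_0\to H^*$ is bijective.

By Definition~\ref{weak}, $u$ is a weak solution of \eqref{dp} if and only if $v:=u-g$ belongs to $W_0$ and satisfies $\cL v=g^*-\cL g$. There is exactly one such $v$, and Lemma~\ref{energy} gives
\[
\|u\|_W\leq\|g\|_W+c\|g^*-\cL g\|_{H^*}\leq(1+c\kappa)\|g\|_W+c\|g^*\|_{H^*}.
\]
This is \eqref{est}, and the proof is complete.\qed

\section{Proof of Theorem \ref{C1}}\label{secC1}

Suppose now that $\partial V_{Y,t}$ is of class $C^1$. The set $\Sigma$ is still compact, and the construction in Section~\ref{prelim} gives $\rho\in C^1(\R^{m+1})$ satisfying \eqref{rho}--\eqref{sign}. The proofs of Lemmas~\ref{energy} and~\ref{chain} are unchanged, so only Lemma~\ref{unique} needs a new argument. Let $h\in H$ satisfy \eqref{annih}.

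Fix $\gamma>0$. By \eqref{sign}, the compact sets $\Sigma$ and $\overline Q\cap\{\cT\rho\geq\gamma\}$ are disjoint. Choose a smooth function $\chi\geq0$ on $\R^{2m+1}$ which equals $0$ on the first set and $1$ on the second, and put $\psi:=\eta(\eps^{-2}\rho+\chi)$. This function vanishes near $\Sigma$ and equals $1$ on $Q\setminus S_\eps$. At a point of $Q$ where $\eta'(\cdots)\neq0$ we have $\rho<\eps^2$ and $\chi<1$, and hence $\cT\rho<\gamma$. Therefore, in $Q$,
\[
\cT\psi\leq(c\gamma\eps^{-2}+c_\gamma)\mathbf 1_{S_\eps},\qquad|\nabla_X\psi|\leq c_\gamma\mathbf 1_{S_\eps},
\]
where $c_\gamma$ is independent of $\eps$, and $c$ is independent of both $\eps$ and $\gamma$.

For $\lambda>0$, apply \eqref{identity} with $\Phi(s)=1-\cos(\lambda s)$. Since $0\leq\Phi\leq2$ and $|\Phi'|\leq\lambda$, we obtain from \eqref{layer} that
\[
\lambda^2\int_Q\psi\cos(\lambda h)\,F\cdot\nabla_Xh\leq c\gamma+c_\gamma\int_{S_\eps}(2+\lambda|F|).
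\]
Letting $\eps\to0$ and then $\gamma\to0$ gives $\int_Q\cos(\lambda h)\,F\cdot\nabla_Xh\leq0$. Letting $\lambda\to0$ gives $\int_QF\cdot\nabla_Xh\leq0$, by dominated convergence. Thus $\nabla_Xh=0$, and $h=0$ by \eqref{poincare}. The proof now ends as in Section~\ref{secmain}.\qed

\end{document}
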